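\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal F^<}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\code}{\mathrm{code}}

\begin{document}
\title{No dichotomy for orderings with forbidden matchings or paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kun and Ne\v{s}et\v{r}il showed that every language in $NP$ is polynomially equivalent to the problem of ordering a graph so that finitely many ordered subgraphs are avoided. Their obstructions contain large cliques, and they asked what happens for forests and for trees.

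We prove that {\it ordered matchings} already have the full power of $NP$, under many-one reductions. We also prove that {\it ordered paths} have all the power that connected obstructions can have: they capture every language in $NP$ up to conjunctive reductions. This answers both parts of the question, with obstructions of the least possible maximum degree.
\end{abstract}

\section{Introduction and main results}

An {\it ordered graph} is a graph with a linear order on its vertices. For a finite set $\F$ of ordered graphs we study the following problem.

\medskip
\noindent{\bf The $\F$-free ordering problem, $\Ord(\F)$}

\noindent Can the vertices of a given graph be ordered so that no member of $\F$ occurs as a (not necessarily induced) ordered subgraph?
\medskip

The complexity of such problems and of their induced variants was investigated by Duffus, Ginn and R\"odl \cite{DGR} and by Hell, Mohar and Rafiey \cite{HMR}. See Depian et al.\ \cite{Dep} for recent parameterized results. Kun and Ne\v{s}et\v{r}il \cite{KN}, building on \cite{FV,KN08}, proved that ordering problems have the {\it full power} of $NP$: each language in $NP$ is polynomially equivalent to one of them. They obtained a version for connected obstructions too, and showed that biconnected obstructions give only tractable or $NP$-complete problems. They left open whether forbidden ordered forests, or trees, admit a dichotomy or have full power.

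The simplest forests are the {\it matchings}, in which every vertex has degree exactly one. They are the obstructions met in the theory of linear layouts. For example, a graph has queue number at most $k$ if and only if it has an ordering without $k+1$ pairwise nested edges \cite{HR}; see also \cite{HMP}. Our first result is that nothing more is needed. Throughout, reductions are polynomial time many-one reductions, and a language is {\it nontrivial} if it is neither empty nor $\{0,1\}^*$.

\begin{theorem}\label{matchings}
Every nontrivial language $L\in NP$ is polynomially equivalent to $\Ord(\F)$ for a finite set $\F$ of ordered matchings.
\end{theorem}

For trees the statement has to be adjusted. Let $L^\wedge$ be the language of finite lists $(w^1,\dots,w^k)$ with every $w^i\in L$. As observed in \cite{KN}, if the obstructions are connected then disjoint union reduces $\Ord(\F)^\wedge$ to $\Ord(\F)$. Our second result shows that this is the only restriction, even for paths.

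\begin{theorem}\label{paths}
For every nontrivial language $L\in NP$, the language $L^\wedge$ is polynomially equivalent to $\Ord(\F)$ for a finite set $\F$ of ordered paths.
\end{theorem}

Together with the observation above, this gives an exact description.

\begin{corollary}
For a nontrivial $L\in NP$ the following are equivalent: $L$ is polynomially equivalent to an ordering problem whose obstructions are paths; $L$ is polynomially equivalent to an ordering problem whose obstructions are connected; $L^\wedge$ reduces to $L$.
\end{corollary}

If $P\ne NP$, then by Ladner's theorem \cite{Lad} some language in $NP\setminus P$ is not $NP$-hard even under Turing reductions. Hence we obtain the following.

\begin{corollary}
If $P\neq NP$, there is no dichotomy for forbidden ordered matchings and none for forbidden ordered paths. In particular, there is none for forests or for trees.
\end{corollary}

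The degrees in both theorems are optimal. Edgeless obstructions only bound the number of vertices, and a connected graph of maximum degree one has at most two vertices.

Two ideas come from earlier work. Feder and Vardi \cite{FV} used inequalities to force the grid structure of a computation. Kun and Ne\v{s}et\v{r}il \cite{KN} read colors from the position of a vertex relative to fixed separators. Their separators are cliques which the obstructions contain. Our obstructions contain no cycle, so the separators have to be forced indirectly, and all inputs in which this succeeds only partly have to be understood. The cyclic arrangement of sequences in Section~\ref{secshuffle} resembles the cycles used for grid classes of permutations \cite{MV}.

Our results are about subgraphs. The usual passage to induced subgraphs adds edges to the obstructions, so it does not settle the following.

\begin{problem}
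Do induced ordering problems have full power when all obstructions are matchings, or paths?
\end{problem}

Section~\ref{secnotation} fixes the notation and an encoding of $L$. Section~\ref{secexamples} illustrates the two main mechanisms. Theorem~\ref{paths} is proved in Section~\ref{secpaths} and Theorem~\ref{matchings} in Section~\ref{secmatchings}. These two sections are independent.

\section{Notions and Notation}\label{secnotation}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $\nu(A)$ for the largest number of disjoint edges inside a vertex set $A$. For subgraphs of an ordered graph, $M_1<M_2$ means that all vertices of $M_1$ precede all vertices of $M_2$. We describe sets of obstructions by {\it rules}. Every violation of a rule is witnessed by a matching (or a path) of bounded size, and imposing the rule means forbidding these witnesses.

Fix a nontrivial $L\in NP$. Choose $e\ge5$ so that a one-tape nondeterministic machine recognizes $L$ in time $n_k=(k+2)^e$ on inputs of length $k$. For $w\in\{0,1\}^k$ take the word
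\begin{equation}\label{codeword}
1\,(0^{2+w_1}1)^{2k}\,(0^{4+w_2}1)^{2k}\cdots(0^{2k+w_k}1)^{2k}\,0\cdots0
\end{equation}
of length $n_k$, and let $\code(w)$ be obtained by repeating each of its bits six times. Thus $\code(w)$ has length $6n_k$ and contains $6(2k^2+1)$ ones. The redundancy will be needed only in Section~\ref{secend}.

Let $L^\downarrow$ consist of the words $\code(w)$ with $w\in L$ and, for every $k$, all words of length $6n_k$ with fewer than $6(2k^2+1)$ ones. This language is closed under changing ones to zeros. Given $u$, in polynomial time we either decide whether $u\in L^\downarrow$ or find $w$ with $u=\code(w)$, in which case $u\in L^\downarrow$ if and only if $w\in L$.

A {\it tile system} is a finite set $\Gamma$ with $|\Gamma|\geq2$, a horizontal and a vertical compatibility relation, and subsets $\Gamma_0,\Gamma_1,\Gamma_{\rm first},\Gamma_{\rm last}$. Vertically compatible tiles agree on membership in $\Gamma_{\rm first}$ and in $\Gamma_{\rm last}$. A {\it diagram} is a finite set $Y\subseteq[n]\times\{1,2,\dots\}$ closed under decreasing either coordinate. For $u\in\{0,1\}^n$, a {\it $u$-tiling} assigns tiles to the cells of $Y$ so that neighboring cells are compatible, cell $(i,1)$ has a tile in $\Gamma_{u_i}$, and the tiles in $\Gamma_{\rm first}$ and $\Gamma_{\rm last}$ are exactly those in columns $1$ and $n$, respectively. The next lemma is a form of the standard computation table.

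\begin{lemma}\label{tiling}
There are a tile system and a polynomially bounded function $\tau\ge1$, computable in time polynomial in $n$, such that a diagram $Y$ has a $u$-tiling if and only if $(n,\tau(n))\notin Y$ or $u\in L^\downarrow$.
\end{lemma}

\begin{proof}
Because of the padding, a one-tape nondeterministic machine recognizes $L^\downarrow$ in polynomial time without leaving the $n$ cells of its input. Let it run forever, and let it accept by moving to the last cell and staying there in a designated state. On a separate track run a deterministic clock which ignores the input bits. The clock rings exactly once, in the last cell, at a polynomially bounded time $\tau(n)$ exceeding the running time of the machine.

A tile describes one cell at one time, the transitions entering and leaving it, and whether the cell is first or last. The tilings of rectangles are then the initial parts of computations. Now discard the tiles in which the clock rings and the machine is not accepting. A computation can need such a tile only at $(n,\tau(n))$, and a diagram containing this cell contains $[n]\times[\tau(n)]$.
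\end{proof}

\section{Rigidity by two examples}\label{secexamples}

A path cannot witness a short cycle, but a rule about paths can exclude one.

\begin{example}
Require that $v_1<v_3$ in every path $v_0,v_1,v_2,v_3$ starting at a given vertex $v_0$. Then no $4$-cycle passes through $v_0$, since its two directions impose opposite inequalities. In Section~\ref{secpaths} this makes a ball around $v_0$ a tree, whose levels separate the colors. The vertex $v_0$ is singled out by a pendant triangle, which has a monotone three-vertex path in every ordering.
\end{example}

Matchings pose a more serious difficulty. If an ordered graph avoids a matching, it still does so after an interval is contracted to one vertex. So we cannot bound degrees, and degenerate images of positive instances are positive. We control them by connectivity.

\begin{example}
Consider a bipartite graph with ordered sides $x_1<x_2<\cdots$ and $y_1<y_2<\cdots$. Require that crossing edges have consecutive ends on both sides. Suppose that two disjoint paths lead from $\{x_1,y_1\}$ to the two last vertices. Their first edges cross, so they are $x_1y_2$ and $y_1x_2$. The next edges must be $x_2y_3$ and $y_2x_3$, and so on. Hence the paths determine the order, and crossings reveal which vertices are consecutive. If there are no two such paths, Menger's theorem gives a separating vertex. This can be certified by a coloring, and we shall accept such inputs.
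\end{example}

\section{Forbidden paths have full power}\label{secpaths}

We pass from a coloring problem for graphs with vertex sorts to one for rooted graphs, and from there to orderings.

\subsection{Sorted graphs}

A {\it sort} consists of a vector in $\mathbb Z_4^2$, a letter from $\{0,1,*\}$, and two flags, {\it first} and {\it last}. It is {\it black} or {\it white} according as the sum of its coordinates is even or odd. Let every vertex of a graph have a sort. If $u,v$ are adjacent and the vector of $v$ minus that of $u$ is $(1,0)$, then $u$ is a {\it left neighbor} of $v$ and $v$ is a {\it right neighbor} of $u$. Lower and upper neighbors are defined by $(0,1)$. A vertex is a {\it bottom} vertex if its letter is not $*$.

The {\it grid problem} asks to color every vertex by a tile or by one of two idle colors, {\it no-left} and {\it no-lower}, subject to these rules.
\begin{itemize}
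\item[(G1)] No vertex has two neighbors in the same direction. There is no path $c,a,v,b,c'$ in which $a$ is a left neighbor of $v$, $c'$ a left neighbor of $b$, $b$ a lower neighbor of $v$, and $c$ a lower neighbor of $a$.
\item[(G2)] First, last and bottom vertices have no left, right and lower neighbors, respectively. Horizontal neighbors agree on being bottom vertices. Vertical neighbors agree on both flags.
\item[(G3)] A no-left vertex is not first and has no tiled left neighbor. A no-lower vertex is not a bottom vertex and has no tiled lower neighbor. Tiled neighbors are compatible. Every tile agrees with the flags of its vertex, and lies in $\Gamma_i$ if the letter is $i\in\{0,1\}$.
\end{itemize}
All violations are paths with at most five vertices.

\begin{lemma}\label{grid}
The grid problem reduces to $L^\wedge$. The $n\times\tau(n)$ grid with its natural sorts and bottom word $\code(w)$ is a positive instance if and only if $w\in L$.
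\end{lemma}

\begin{proof}
Rules (G1) and (G2) can be checked directly, so assume that they hold. Let $\Phi$ be the least set containing every vertex $v$ such that $v$ is first or has a left neighbor in $\Phi$, and $v$ is a bottom vertex or has a lower neighbor in $\Phi$. Every solution tiles $\Phi$. Conversely, a valid tiling of $\Phi$ extends to a solution by idle colors.

In the order of generation, assign to each $v\in\Phi$ an origin and a position $(i,j)$. A first bottom vertex is its own origin and has position $(1,1)$. Any other vertex inherits the origin of its left or lower neighbor, and its position is one step further. This is consistent. Indeed, suppose that $v$ has a left neighbor $a$ and a lower neighbor $b$. By (G2), $a$ has a lower neighbor in $\Phi$ and $b$ has a left neighbor in $\Phi$, and by (G1) these coincide. By the uniqueness of right and upper neighbors, vertices with the same origin have different positions. So $\Phi$ is a disjoint union of diagrams, with exactly their horizontal and vertical adjacencies.

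Apply Lemma~\ref{tiling} to each diagram, with $u$ the word in its bottom row. If this row does not end in a last vertex, first append a letter to $u$; the diagram can then be tiled. Each diagram is thus decided, or gives one question $w\in L$. The second assertion is immediate from Lemma~\ref{tiling}.
\end{proof}

\subsection{Rooted graphs}

An instance of a {\it rooted coloring problem} is a bipartite graph with a root $z$. We must color the other vertices with a fixed finite set of colors, avoiding finitely many colored {\it rooted paths}, that is, paths starting at $z$.

\begin{lemma}\label{rooted}
There is a rooted coloring problem which reduces to $L^\wedge$ and to which $L$ reduces. In the latter reduction the graphs have bounded radius from the root.
\end{lemma}

\begin{proof}
Number the sorts $1,\dots,S$ and fix an even $\Delta>2S+2$. A vertex $v\ne z$ is {\it near} if its distance from $z$ is less than $\Delta$. A rooted path is {\it direct} if its interior vertices are near. Define two subsets of $[\Delta,2\Delta]$. Put $\ell\in A(v)$ if $v$ ends a direct path of length $\ell$. Put $\ell\in A'(v)$ if $v$ ends a rooted path of length $\ell+1$ whose first $\ell$ edges form a direct path. The {\it record} of $v$ consists of $A(v)$, $A'(v)$ and a bit saying whether $v$ is near.

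A record has the black sort $s$ if $\Delta,\Delta+2s\in A$, and the white sort $s$ if $\Delta,\Delta+2s\in A'$. It is {\it legal} if it has no sort, or if it has exactly one sort $s$, is not near, and satisfies $A=\{\Delta,\Delta+2s\}$ in case $s$ is black. An illegal record stays illegal when it is enlarged, that is, when elements are added to $A$ or $A'$ or the near bit is set.

A color consists of a legal {\it declared} record and, if this has a sort, a color of the grid problem. We forbid the rooted paths which show that the declared record of their last vertex omits something, where interior vertices count as near when they are declared so. We also forbid the rooted paths of length at most $3\Delta$ whose final segment, with its declared sorts and colors, violates (G1)--(G3).

We claim that there is a solution if and only if all true records are legal and the subgraph induced by the sorted vertices is a positive instance of the grid problem. For sufficiency, declare the true records. For necessity, note that declared records contain the true ones. So the true records are legal and every sorted vertex declares its true sort. It remains to see that each sorted vertex $v$ ends a rooted path of length at most $2\Delta$ with no other sorted vertex, since then every violation of (G1)--(G3) extends to a forbidden rooted path. If $v$ is black, take a direct path. If $v$ has the white sort $s$, take the path witnessing $\Delta+2s\in A'(v)$. Its interior vertices are near, except possibly the last one, $f$. This vertex is not white, by parity. It is not black, because $\Delta+2s\in A(f)$ and its record is legal. The claim and Lemma~\ref{grid} give the reduction to $L^\wedge$.

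Conversely, take the grid of Lemma~\ref{grid} and a new vertex $z$. For each grid vertex $v$, of sort $s$, add a cycle of length $2s+2$ through $z$. From a neighbor of $z$ on this cycle add a path of length $\Delta-1$. Its end $f$ is $v$ if $v$ is black, and a new vertex joined to $v$ if $v$ is white. The resulting graph is bipartite. We have $A(f)=\{\Delta,\Delta+2s\}$, the vertex $f$ is not near, and $\Delta\notin A'(f)$. The other new vertices are near, and their sets $A,A'$ have at most one element each. A white $v$ has $A(v)=\emptyset$, and $A'(v)$ consists of $\Delta$, $\Delta+2s$ and numbers $\Delta+2s'$ with $s'$ black. Hence all records are legal, and the sorted subgraph is the given grid with its sorts.
\end{proof}

\subsection{Orderings}

\begin{proof}[Proof of Theorem~\ref{paths}]
Take the problem of Lemma~\ref{rooted}. Let it have $Q$ colors, and let $R$ bound the lengths of its forbidden paths and the radius in the lemma. Put $m=2Q+2$ and $\ell_0=m+2R$. A {\it fuse} in an ordered graph is a path $b,a,v_0,\dots,v_\ell$ with $v_0<a<b$ and $2\le\ell\le\ell_0$. The {\it standard order} of $v_0,\dots,v_m$ is
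\[
v_m<v_{m-2}<\dots<v_0<v_1<v_3<\dots<v_{m-1}.
\]
Assign colors to its gaps so that every color has a gap to the left of $v_0$ and a gap to the right of $v_1$. Let $\F$ impose these rules.
\begin{itemize}
\item[(P1)] There is no path $c,a,b,d$ with $c<a<b$.
\item[(P2)] A path with at most $2\ell_0+5$ vertices contains at most one monotone three-vertex subpath.
\item[(P3)] In a fuse, the vertices $v_i$ with $i\le m$ are in the standard order, and $v_m<v_j<v_{m-1}$ for all $j>m$.
\item[(P4)] There is no fuse in which $v_m,\dots,v_\ell$, with root $v_m$ and colors read from the gaps, is a forbidden rooted path.
\end{itemize}

Components can be treated separately, so let $G$ be connected. By a theorem of Ding \cite{Ding}, the graphs with no path on seven vertices are well-quasi-ordered by the subgraph relation. On these graphs $\Ord(\F)$ is therefore decided by finitely many forbidden subgraphs. Assume that $G$ has a path on seven vertices. We first derive conditions which are necessary for an $\F$-free ordering and can be tested in polynomial time.

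\smallskip\noindent{\it Triangles.}
An odd cycle has a monotone three-vertex subpath, so by (P1) all odd cycles are triangles. Let $c<a<b$ be a triangle. By (P1), $c$ has no smaller neighbor, $c$ is the only smaller neighbor of $a$, and every larger neighbor of $a$ has all its neighbors in $\{a,c\}$. Hence the component $T$ of $G-c$ containing $a$ is a star with center $a$. We call $T$ a {\it tuft} and $c$ its {\it base}.

A seven-vertex path has at least four consecutive vertices in the connected graph $G-T$. So $c$ starts a three-vertex path avoiding the rest of the triangle, whereas $a$ and $b$ do not. Thus the base and the tuft of a triangle are determined by $G$. Every triangle meeting $T$ has base $c$. It follows that no base lies in a tuft and that different tufts are disjoint.

Delete all tufts. The remaining graph $G^\circ$ is connected and has no triangle, so it is bipartite. By (P2), the bases of different tufts are at distance more than $2\ell_0$. A path in $G^\circ$ between two bases has no monotone three-vertex subpath: its largest vertex could not be a base, and by (P1) it could not be an interior vertex. So all bases lie on one side of $G^\circ$, which we call the left side. If there are no tufts, order $G$ side by side. Every obstruction contains a monotone three-vertex path, so $G$ is then a positive instance.

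\smallskip\noindent{\it Regions.}
The {\it depth} of a vertex of $G^\circ$ is its distance from the set of bases. A vertex $v$ of depth $i\in[m]$ has only one neighbor of depth $i-1$. Indeed, for two such neighbors $u,u'$ there are fuses ending in $u,v,u'$ and in $u',v,u$, and (P3) gives opposite inequalities. Similarly, distinct vertices $z,z'$ of depth $m$ are not joined by a path of length at most $2R$ whose interior has depth greater than $m$, since (P3) would give $z<z'$ and $z'<z$.

For $z$ of depth $m$, let $H_z$ be induced by $z$ and the vertices reached from $z$ in at most $R$ steps through vertices of depth greater than $m$. By the preceding conditions these {\it regions} are disjoint. Moreover, a path of length at most $\ell_0$ from a base in $G^\circ$ has depth $i$ after $i\le m$ steps, and depth greater than $m$ afterwards.

\smallskip
Suppose that $G$ satisfies all these conditions. We claim that $G\in\Ord(\F)$ if and only if each $H_z$, rooted at $z$, is a positive instance. Given an $\F$-free ordering, color $H_z-z$ by the gaps of the unique shortest path from a base to $z$. This is possible by (P3), and it is a solution by (P4).

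Conversely, take solutions for all regions. Put the vertices of depth $i\le m$ in one block, and arrange these blocks in the standard order. Put each deeper vertex in a gap on its own side, using the gap of its color if it belongs to a region. Between the blocks of depths $0$ and $1$ put the centers of the tufts, followed by their leaves. The only monotone three-vertex paths are now of the form base, center, leaf. This gives (P1), and (P2) follows from the distance between bases. In every fuse $v_0$ is a base and $v_0,\dots,v_\ell$ lies in $G^\circ$. Hence (P3) and (P4) hold.

With Lemma~\ref{rooted}, the claim reduces $\Ord(\F)$ to $L^\wedge$. For the other direction, take the rooted graph for each word of the list, attach a path of length $m$ at its root, and attach a triangle at the far end of this path. The rooted graph is then the only region. Finally, take the disjoint union.
\end{proof}

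\section{Forbidden matchings have full power}\label{secmatchings}

\subsection{Outline and key ideas}

We first express $L$ by the problem of interleaving six sequences (Section~\ref{secshuffle}). Next we show that matchings can divide an ordering into zones, with some vertices assigned to zones in advance (Section~\ref{secmarker}). Here the input contains a large clique, which the obstructions see as a row of separated edges. Inside the zones, each sequence is represented by twelve interwoven paths (Section~\ref{secbraids}). Either these paths determine their own order, or a small cut makes the instance easy.

A given graph may admit several such interpretations, and so may lead to several questions about $L$. The redundancy in (\ref{codeword}) makes these questions coincide (Section~\ref{secend}).

\subsection{Shuffles}\label{secshuffle}

Consider six finite disjoint sequences $I,T,S_0,S_1,S_2,S_3$. Some elements of $I$ are {\it marked}, and the marks form a binary word $u$. A {\it shuffle} consists of four linear orders, on
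\[
I\cup T\cup S_0\cup S_1,\qquad S_1\cup S_2,\qquad S_2\cup S_3,\qquad S_3\cup S_0,
\]
each extending the orders of its sequences. A {\it configuration} is an existentially quantified conjunction whose variables range over specified sequences. Its atoms say that an element is the successor of another in its sequence, is first, is last, is marked, or precedes another in one of the four orders. At most one atom may mention a mark. Put $q=|\Gamma|-1$.

\begin{lemma}\label{shuffle}
There is a finite set of configurations which can all be avoided by a shuffle if and only if either some sequence is empty, or both of the following hold for some $n\le m$:
\begin{enumerate}
\item $|I|=n$, $|T|=qm$ and $|S_0|=\dots=|S_3|=m$;
\item $m<n\tau(n)$ or $u\in L^\downarrow$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to every configuration a variable from each sequence. Then we may assume that all sequences are nonempty.

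Restrict one of the orders to two sequences $(a_i)$ and $(b_l)$, and call the result their {\it merge}. Immediate succession in the merge is a finite disjunction of conjunctions of atoms. Namely, $a_i$ is immediately followed by $b_l$ if and only if $a_i<b_l$, $a_i$ is last or $b_l<a_{i+1}$, and $b_l$ is first or $b_{l-1}<a_i$. Also, $a_i$ is immediately followed by $a_{i+1}$ if and only if both precede the first $b$, both follow the last $b$, or both lie between two consecutive $b$'s. Being first or last in the merge is expressed similarly. Viewing the merge as a word in $a,b$, we can therefore forbid any given prefix, suffix or factor, or one factor occurring after another.

In this way require the merges of $(S_0,S_1)$, $(S_1,S_2)$ and $(S_2,S_3)$ to have the form $(ab)^m$. Require the merge of $(S_0,T)$ to have the form $(ab^q)^m$, and that of $(S_0,I)$ the form $(ab)^na^{m-n}$. This forces (1). Next require that an element of $S_0$ precedes the first element of $S_3$ if and only if it precedes the last element of $I$. In the merge of $(S_0,S_3)$ forbid $aa$ after a $b$, and $bb$ before an $a$. This merge is then $a^n(ba)^{m-n}b^n$.

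Write $s^j_i$ for the $i$th element of $S_j$. Immediate successions in merges lead from $s^0_i$ through $s^1_i,s^2_i,s^3_i$ to $s^0_{i+n}$. For $i\le n$ they also lead from $s^0_i$ to the $i$th element of $I$.

Identify $\Gamma$ with $\{0,\dots,q\}$, and let $c_i$ be the number of elements of $T$ between $s^0_i$ and $s^1_i$. Every word $c\in\Gamma^m$ arises from a shuffle meeting the requirements so far. The value of $c_i$ is expressed by comparing $s^1_i$ with the $q$ elements of $T$ following $s^0_i$. Hence finitely many further configurations enforce the following.
\begin{itemize}
\item For $i\le n$ we have $c_i\in\Gamma_0\cup\Gamma_1$, and $c_i\in\Gamma_1$ if $u_i=1$. Among these tiles, exactly $c_1$ is in $\Gamma_{\rm first}$ and exactly $c_n$ is in $\Gamma_{\rm last}$.
\item The pair $(c_i,c_{i+n})$ is vertically compatible. The pair $(c_i,c_{i+1})$ is horizontally compatible unless $c_i\in\Gamma_{\rm last}$.
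\end{itemize}
This says that $c$, written in rows of length $n$, is a $u'$-tiling for some $u'\ge u$. Since $L^\downarrow$ is closed downwards, Lemma~\ref{tiling} finishes the proof.
\end{proof}

\subsection{The Marker Lemma}\label{secmarker}

A {\it zoned problem} has finitely many {\it left zones} and {\it right zones}, and some right zones are called {\it precolors}. An instance is a graph in which a vertex may be required to be left, to be right, or to lie in a specified precolor. A {\it layout} assigns zones to the vertices according to these requirements, so that each edge joins a left zone to a right zone, and orders each zone linearly. A {\it solution} is a layout which avoids a fixed finite set of matchings with layouts. Here an occurrence has to preserve the zones and the order inside each zone.

\begin{lemma}[Marker Lemma]\label{marker}
For every zoned problem there is a finite set $\F$ of ordered matchings with the following properties.
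\begin{enumerate}
\item Given $G$, in polynomial time we can either find that $G\in\Ord(\F)$, or list instances of the zoned problem such that $G\in\Ord(\F)$ if and only if one of them has a solution. Each listed graph arises from $G$ by deleting a bounded number of vertices and then some isolated vertices.
\item Let $H$ be an instance in which each precolor is prescribed for exactly one vertex and there are no other requirements. In polynomial time we can construct $G$ such that $G\in\Ord(\F)$ if and only if $H$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the left zones $1,\dots,\lambda$ and the right zones $1,\dots,\rho$, where $\lambda,\rho\ge1$. Add a new right zone $0$, and let $z_1,\dots,z_r$ list this zone and the precolors. Put
\[
b=\rho+1,\qquad h=2b+2\lambda+5,\qquad T_i=(h+1)(r+1+i),\qquad 2a=2\lambda+2+\sum_{i=1}^rT_i .
\]
Partition $\Lambda=\{2\lambda+2,\dots,2a-1\}$ into blocks $\Lambda_{z_i}$ of sizes $T_i$.

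A {\it chain} is a sequence of edges $e_1<\dots<e_{a+b+1}$. The {\it location} of a vertex outside a chain is the number of chain vertices preceding it. We read location $i\in[\lambda]$ as the left zone $i$, and location $2a+3+i$ as the right zone $i$, for $0\le i\le\rho$. A {\it $z$-pointer} of a chain is an edge disjoint from it with one end at location $s-1$ for some $s\in\Lambda_z$. The rules are as follows.
\begin{itemize}
\item[(M0)] There are no matchings $M_1<M_2$ with $a+1$ and $b+1$ edges, respectively.
\item[(M1)] The other end of a $z$-pointer lies in the right zone $z$.
\item[(M2)] Given a chain and a $0$-pointer, every edge disjoint from both joins a left zone to a right zone other than $0$. These edges contain no forbidden matching of the zoned problem.
\end{itemize}

A {\it split} of a nonempty graph $G$ is a vertex partition $A,\{p\},B$ with $\nu(A)\le a$ and $\nu(B)\le b$. An ordering satisfies (M0) if and only if it has the form $A<p<B$ for a split; for necessity, take the last $p$ whose predecessors satisfy $\nu\le a$. In such an ordering at most one edge of a chain lies neither inside $A$ nor inside $B$. So the first $a$ edges of a chain lie in $A$ and the last $b$ lie in $B$.

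A split is {\it full} if $A$ contains a clique $K$ of size $2a+1$ and $B\cup\{p\}$ contains a clique $K'$ of size $2b+2$. Note that if $A$ contains such a $K$, then all edges inside $A$ lie in $K$. The same holds for a clique of size $2b+1$ in $B$.

\smallskip\noindent{\it Step 1: a split that is not full gives an $\F$-free ordering.}
We use the following observation. If a graph has $\nu\le k$, where $k\geq1$, and no clique of size $2k+1$, then it has a vertex cover which either has fewer than $2k$ vertices, or has exactly $2k$ vertices and includes a nonadjacent pair. Indeed, take the vertex set of a maximum matching, and suppose that it is a clique of size $2k$. No two disjoint edges leave this clique, and no outside vertex is adjacent to all of it. So one of its vertices has no outside neighbor and can be dropped from the cover.

We order $G$ as $A<p<B$ so that no chain has a pointer. Suppose first that $A$ has no clique of size $2a+1$. By the observation, $A=J\cup C\cup J'$ with $J,J'$ independent and $|C|\le2a-2$. Order it as $J<C<J'$. The first $a$ edges of a chain use one vertex of $J$, all of $C$, and one vertex of $J'$. Thus no other vertex has a location in $[2,2a-2]$, and there is no pointer.

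Otherwise put the clique $K$ at the end of $A$. A chain and a pointer together exhaust $K$, so the last $b+1$ edges of the chain lie in $B\cup\{p\}$. It suffices to order $B$ so that $B\cup\{p\}$ has no edges $f_0<\dots<f_b$. If $B$ has a clique of size $2b+1$, put it first, beginning with a nonneighbor of $p$. Then $f_1,\dots,f_b$ would lie in this clique, and $f_0$ would join $p$ to its first vertex, which is impossible. If $B$ has no such clique, put the cover from the observation first, with its nonadjacent pair in the second and third places if it has size $2b$. The edges $f_i$ use at most one vertex of $B$ outside the cover. So the cover would have size $2b$, and $f_1$ would be the nonadjacent pair.

\smallskip\noindent{\it Step 2: such a split can be found in polynomial time.}
By the Tutte--Berge formula \cite{Ber}, $\nu(A)\le a$ if and only if some $S_A\subseteq A$ satisfies $|S_A|+\sum_C\lfloor|C|/2\rfloor\le a$, where $C$ ranges over the components of $G[A]-S_A$. Let $U_A$ be the union of $S_A$ and the components with more than one vertex. Then $|U_A|\le3a$, and vertices of $A\setminus U_A$ have at most $a$ neighbors in $A$. Define $S_B\subseteq U_B$ similarly. Whether the split is full depends only on $U_A,U_B,p$.

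Try all choices of $p,S_A,U_A,S_B,U_B$ satisfying the two inequalities. The remaining vertices must be distributed so that none has a neighbor on its own side outside $S_A\cup S_B$. This is a $2$-coloring problem with precolored vertices.

\smallskip\noindent{\it Step 3: full splits.}
Let $K=(k_1,\dots,k_{2a+1})$ and $K'=(k'_1,\dots,k'_{2b+2})$ be disjoint ordered cliques, and let $D=K\cup K'$. Impose the following requirements on $G-D$. Neighbors of $K$ are right. Neighbors of $K'-k'_1$ are left. Neighbors of $k_s$ with $s\in\Lambda_z$ lie in the right zone $z$. Finally, if $\Omega$ is the set of vertices required to lie in zone $0$, then neighbors of $\Omega$ are left.

Discard the pair $(K,K')$ if these requirements conflict, or if $|\Omega|\ge2$ and some edge of $G-D$ meets $\Omega$. Otherwise let $H=G-D-\Omega$. Call the pair {\it good} if $H$ has a solution, or if $\Omega=\emptyset$ and $H$ has a layout.

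An $\F$-free ordering with a full split gives a good pair. Indeed, take the cliques of the split in the given order, so that $k'_1=p$. For each $s\in\Lambda$, pairing consecutive vertices of $D-k_s$ gives a chain. For all these chains, the left zone $i$ lies between $k_i$ and $k_{i+1}$, and the right zone $i$ between $k'_{i+3}$ and $k'_{i+4}$. Every edge from $k_s$ to $G-D$ is a pointer. So the split and (M1) show that all requirements are met, and $H$ has a layout. Each vertex of $\Omega$ ends a $0$-pointer. By (M2) the pair is not discarded, and if $\Omega\neq\emptyset$ we get a solution of $H$. Isolated vertices may be put in any permitted zone.

Conversely, given a good pair, put $K<K'$ and insert the zones of the layout in the gaps just described, with $\Omega$ in zone $0$. This ordering has a split with $p=k'_1$, so (M0) holds. Consider a chain with a pointer. Its first $2a$ vertices are in $K$. No zone lies between $k_{\lambda+1}$ and $k_{2a+1}$, so the pointer starts at the remaining vertex $k_s$ of $K$, where $s\in\Lambda$. The next chain edge therefore starts at $p$. Its other end precedes $2b$ vertices of $K'$, so it is $k'_2$. Thus the chain covers exactly $D-k_s$. Now (M1) holds by the requirements. If there is a $0$-pointer, then $\Omega\ne\emptyset$ and all edges disjoint from the chain and the pointer belong to $H$. So (M2) holds as well.

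To prove (1), run Step 2 and test all pairs with $\Omega=\emptyset$ by $2$-coloring. If neither gives a positive answer, list the instances $H$ of the other undiscarded pairs.

\smallskip\noindent{\it Step 4: proof of (2).}
Let $v_z$ be the vertex with precolor $z$, and add a new vertex $v_0$. Add a clique $D$ of size $2a+2b+3=|\Lambda|+h$. Choose disjoint sets $D_i\subseteq D$ of sizes $T_i$, and join $D_i$ to $v_{z_i}$. This is $G$. A solution of $H$ gives a good pair by placing each $D_i$ at the indices in $\Lambda_{z_i}$.

Conversely, take an $\F$-free ordering. In its split, $D$ has at most $2a+1$ vertices in $A$ and at most $2b+1$ in $B$. So the split is full and $D=K\cup K'$. At least $T_i-h$ vertices of $D_i$ are among the $k_s$ with $s\in\Lambda$. They have a common neighbor, so by (M1) their indices lie in one block $\Lambda_{z_{\pi(i)}}$. The map $\pi$ is injective, since $T_i+T_j-2h>T_r$ for $i\neq j$. Also $\pi(i)\ge i$, since consecutive block sizes differ by more than $h$. Hence $\pi$ is the identity, and Step 3 gives a solution of $H$.
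\end{proof}

\subsection{Braids}\label{secbraids}

We now define a zoned problem. It has six {\it braids} $j\in\{I,T,S_0,\dots,S_3\}$ and six {\it main zones}, assigned as follows.
\[
\begin{array}{c|cccccc}
j&I&T&S_0&S_1&S_2&S_3\\\hline
\text{left zone}&\alpha&\alpha&\alpha&\alpha&\beta&\beta\\
\text{right zone}&\varepsilon&\zeta&\gamma&\delta&\delta&\gamma
\end{array}
\]
Different braids have different pairs of zones. A {\it $j$-edge} is an edge between the two zones of $j$. The zones $\alpha,\delta,\beta,\gamma$ will carry the four orders of a shuffle.

A {\it label} consists of a braid, a side, and one of the roles {\it member}, {\it start}, {\it end}. Its {\it home} is the zone of this braid on this side. Each label has $t$ {\it hub zones} on the opposite side, where $t$ is a sufficiently large constant. Each left hub zone has a {\it companion zone} on the right. The precolors are the right hub zones and the companion zones.

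A {\it hub} of a right hub zone is a vertex precolored by it. A {\it hub} of a left hub zone is a neighbor of a vertex precolored by its companion. Hubs and precolored vertices are {\it forced}. A vertex {\it has} a label if it is adjacent to a hub of each of its $t$ hub zones. A {\it $j$-member} is a vertex with a member label of $j$. A {\it $j$-start} or {\it $j$-end} is a $j$-member which also has a start or end label of $j$. A {\it $j$-path} is a path of $j$-members from a $j$-start to a $j$-end. A {\it small cut} is a set of at most $71$ vertices meeting all $j$-paths for all $j$. These notions depend only on the instance.

The remaining zones are {\it cut zones}. A cut zone is specified by a side, a set $\Sigma$ of hub zones, and a value $\mathcal R$ which is either a set of braids or the symbol $\bot$. It {\it declares} the labels all of whose hub zones are in $\Sigma$. If $\mathcal R\ne\bot$, we require $j\in\mathcal R$ when the zone declares a $j$-start, and $j\notin\mathcal R$ when it declares a $j$-end. The first rules are these.
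\begin{itemize}
\item[(R1)] An edge meeting a companion zone ends in the corresponding hub zone.
\item[(R2)] An edge meeting a hub zone $Z$ ends in its companion, in the home of its label, or in a cut zone with $Z\in\Sigma$. An edge between main zones is a $j$-edge for some $j$.
\item[(R3)] No two disjoint edges meet the same hub zone.
\item[(R4)] No matching with at most two edges meets both a main zone and a cut zone.
\item[(R5)] Adjacent vertices in cut zones with $\mathcal R\ne\bot$ which both declare $j$-membership agree on whether $j\in\mathcal R$. There are no $72$ disjoint edges each meeting a zone with $\mathcal R=\bot$.
\end{itemize}
In a solution each hub lies in its hub zone, and each labeled vertex lies in the home of the label or in a cut zone declaring it. Moreover, {\it a matching with fewer than $t$ edges extends by an edge from any uncovered labeled vertex to a hub of that label}, since one of the $t$ hub zones is still unused. We use this repeatedly.

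In a matching, a vertex of a main zone is {\it displayed for $j$} if its edge is a $j$-edge or ends in a hub zone of a label of $j$. It is {\it displayed as a $j$-start} or {\it as a $j$-end} if that label has this role. Two $j$-edges $xy,x'y'$ {\it cross} if $x<x'$ on the left and $y'<y$ on the right.
\begin{itemize}
\item[(B1)] In a matching, at most $10$ vertices displayed for $j$ lie strictly between the ends of two crossing $j$-edges, counting both zones together.
\item[(B2)] In a matching, a vertex displayed as a $j$-start is preceded in its zone by at most five vertices displayed for $j$. A vertex displayed as a $j$-end is followed by at most five.
\end{itemize}
Further rules will be added after Lemma~\ref{visible}. Like (B1) and (B2), they forbid only matchings which meet a main zone. The next two lemmas hold regardless of these additions.

\begin{lemma}\label{cut}
Instances with a small cut can be recognized and decided in polynomial time.
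\end{lemma}

\begin{proof}
Find a small cut $W$ by exhaustive search. Put the forced vertices in their zones, and choose sides for the others by a proper $2$-coloring meeting the requirements. If either is impossible, there is no solution. Put each unforced vertex $v$ in a cut zone whose $\Sigma$ consists of the zones of the hubs adjacent to $v$. Take $\mathcal R=\bot$ if $v\in W$. Otherwise let $\mathcal R$ consist of those $j$ for which $v$ is reachable from a $j$-start through $j$-members outside $W$.

If this layout violates one of (R1)--(R3), the violation involves only edges at forced vertices and occurs in every candidate solution. Otherwise no member is forced, and (R5) holds by construction. The other rules hold because no main zone is used.
\end{proof}

Call a layout {\it regular} if it satisfies (R1)--(R3), no edge meets a cut zone, no vertex is a member of two braids, and the following hold for each $j$.
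\begin{enumerate}
\item[(a)] The $j$-members are $x_1<\dots<x_N$ in the left zone of $j$ and $y_1<\dots<y_N$ in its right zone, for some $N\ge6$. No other vertex can be displayed for $j$.
\item[(b)] The edges $x_iy_{i+6}$ and $y_ix_{i+6}$ are present for all $1\le i\le N-6$. Every $j$-edge $x_iy_l$ has $|i-l|\le6$.
\item[(c)] The $j$-starts are the members with index at most $6$, and no other vertex can be displayed as a $j$-start. The same holds for $j$-ends and indices at least $N-5$.
\end{enumerate}
A regular layout satisfies (R1)--(R5), (B1) and (B2). Regularity does not depend on how different braids are interleaved within a zone.

\begin{lemma}\label{regular}
If there is no small cut, every solution is regular. In a regular layout, any $12$ disjoint $j$-paths consist of the edges $x_iy_{i+6}$ and $y_ix_{i+6}$.
\end{lemma}

\begin{proof}
There are at least $72$ members. By (R4), either all of them lie in cut zones or all lie in main zones. In the first case (R5) shows that the members with $\mathcal R=\bot$ form a small cut. So they lie in main zones, and by (R4) no edge meets a cut zone.

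Fix $j$, and write its members as $x_1<\dots<x_N$ and $y_1<\dots<y_{N'}$. By (B2) its starts are among the first six on each side, and its ends among the last six. So the $j$-paths can be met by $12$ vertices, for every $j$. If some braid had no $12$ disjoint paths, Menger's theorem would give a cut of size at most $11+5\cdot12=71$. Hence there are $12$ disjoint $j$-paths. Each contains exactly one start and one end, and (c) follows from (B2) once (a) is known.

Suppose that initial segments of these paths cover exactly the members of index at most $i+5$, and terminate at those of indices $i,\dots,i+5$. This holds for $i=1$. If $x_i$ is not an end, its path continues to some $y_l$ with $l\ge i+6$. Then $y_i$ is not an end either, and its path continues to some $x_{l'}$ with $l'\ge i+6$. The same holds with the sides exchanged. The two edges cross and have $(l-i-1)+(l'-i-1)$ members between their ends. By (B1), $l=l'=i+6$. By induction $N=N'$ and the paths are as claimed. An edge $x_iy_l$ with $l>i+6$ would violate (B1) together with $y_ix_{i+6}$, and the case $i>l+6$ is symmetric.

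Suppose that a vertex $v$ which is not a $j$-member is displayed for $j$ by an edge $vv'$, say in the left zone. If $v<x_6$ or $v>x_{N-5}$, then (B2) is violated. Otherwise $x_i<v<x_{i+1}$ with $6\le i\le N-6$. For each $s\in[i-5,i]$, the crossing edges $x_sy_{s+6}$ and $y_sx_{s+6}$ have $v$ and ten members between their ends. Choose $s$ so that they avoid $v'$. All eleven vertices can be displayed at once, using the edge $vv'$ for $v'$ if necessary. This contradicts (B1) and proves (a).

Finally, the twelve members with six consecutive indices meet every $j$-path. If two braids shared a member, we could choose these six sets of twelve so that two of them intersect. Their union would be a small cut.
\end{proof}

In a regular layout, call the indices $7,\dots,N-6$ and the corresponding vertices {\it inner}. The inner indices of the six braids form six sequences, and the main zones give a shuffle of them. An inner index $i$ of $I$ is marked if $x_iy_i$ is an edge; such an edge is a {\it rung}. A $j$-edge $x_iy_l$ with inner ends is {\it stray} if $|i-l|\ne6$ and it is not a rung of $I$.

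\begin{lemma}\label{visible}
Let $\Psi$ be a configuration, or the statement that a stray edge exists. There is a constant $t_\Psi$ such that the following holds for all $t\ge t_\Psi$. Every regular layout satisfying $\Psi$ contains a matching $M$ with at most $t_\Psi$ edges, meeting a main zone, such that every regular layout containing $M$ satisfies $\Psi$.
\end{lemma}

\begin{proof}
A {\it window} in a matching is a pair of crossing $j$-edges with ten vertices displayed for $j$ between their ends. By (a) and (b), in any regular layout these edges join indices differing by $6$, and the ten vertices are all the members between their ends. So the matching determines the differences between the indices of the fourteen vertices. It then does so along any sequence of overlapping windows. Further, a vertex is certified to be inner by displaying six members before it and six after it. An inner vertex is certified to be first by displaying its predecessor as a start, and to be last by displaying its successor as an end.

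We must choose all the required edges disjointly. In each braid use the pairs $x_sy_{s+6}$, $y_sx_{s+6}$ for $s\in[N-6]$ in one residue class modulo $5$. These edges form a matching. Consecutive intervals $[s,s+6]$ share two indices, and together they cover $[5,N-4]$.

For a configuration these edges must avoid $x_6$, $x_{N-5}$ and the ends of at most one rung. This excludes at most $1+1+2$ residues. For a stray edge they need only avoid its two ends, which excludes at most four residues. So a suitable residue exists.

Let $M$ contain the rung or stray edge, if any, and those chosen pairs whose intervals contain an index involved in $\Psi$ or a neighboring index. For a stray edge include the pairs in between as well. Display the other vertices needed for the windows and certificates by edges to hubs. Both vertices $x_i,y_i$ of each index involved now lie in a window. Hence $M$ certifies every atom, or that the edge is stray. Its size is bounded in terms of $\Psi$ alone.
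\end{proof}

Choose $t\ge100$ larger than the finitely many constants $t_\Psi$ for stray edges and for the configurations of Lemma~\ref{shuffle}. For each such $\Psi$, forbid all matchings with at most $t_\Psi$ edges which meet a main zone and occur in no regular layout where $\Psi$ fails. This completes the zoned problem. By Lemmas~\ref{regular} and~\ref{visible}:
\begin{quote}
$(*)$ If there is no small cut, the solutions are exactly the regular layouts which have no stray edge and whose shuffle avoids the configurations of Lemma~\ref{shuffle}.
\end{quote}

\subsection{The proof of Theorem \ref{matchings}}\label{secend}

Let $\F$ be given by the Marker Lemma for this zoned problem.

\medskip\noindent{\it Reducing $L$ to $\Ord(\F)$.}
Given $w$, put $u=\code(w)$, $n=|u|$ and $m=n\tau(n)$. Take six braids with $n,qm,m,m,m,m$ inner indices, respectively, each consisting of the twelve paths in (b). Add the rungs of $I$ prescribed by $u$. For every hub zone add one vertex, joined to the vertices which are to have its label. Precolor the right hubs, and give each left hub a pendant vertex precolored by the companion zone.

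This instance has $72$ disjoint paths, so it has no small cut. It has a regular layout without stray edges, and any shuffle can be realized in it. In every regular layout, by Lemma~\ref{regular}, the $\ell$th vertices of the twelve paths of a braid have the indices $6\ell-5,\dots,6\ell$. The word $u$ is constant on blocks of six. So every regular layout without stray edges has the same lengths and the same word $u$. By $(*)$ and Lemma~\ref{shuffle} there is a solution if and only if $u\in L^\downarrow$, that is, $w\in L$. Now apply Lemma~\ref{marker}(2).

\medskip\noindent{\it Reducing $\Ord(\F)$ to $L$.}
Given $G$, apply Lemma~\ref{marker}(1) and consider a listed instance $H$. By Lemma~\ref{cut} we may assume that it has no small cut.

In a regular layout each label is held by at least six vertices. By (R3), each hub zone therefore contains exactly one nonisolated vertex, which is a hub. The nonisolated vertices of the main zones are the members. Every other nonisolated vertex lies in a companion zone, determined by its neighbor. Thus $H$ determines the zones of all nonisolated vertices.

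Find twelve disjoint $j$-paths for every $j$; if this fails there is no solution. By Lemma~\ref{regular}, the order of the starts determines the order of each braid. So there are boundedly many candidates for the orders of the braids. We keep those which are regular and have no stray edge. By $(*)$ and Lemma~\ref{shuffle}, each remaining candidate is either decided in polynomial time, or has the word $u=\code(w)$ for some $w$ and extends to a solution if and only if $w\in L$.

Altogether, we either decide $G$ or obtain a list of words such that $G\in\Ord(\F)$ if and only if one of them is in $L$. We claim that there is a constant $C$ such that all listed words of length greater than $C$ are equal.

Consider a listed word $w$ of length $k$, and a candidate producing it. Delete from $G$ the boundedly many vertices of Lemma~\ref{marker}(1), the nonisolated vertices of the hub zones, and all starts and ends. Their total number is at most a constant $C$. As there are no stray edges, what remains is a disjoint union of isolated vertices, paths, and six ladders with some rungs missing. There is one ladder for each residue modulo $6$ in the braid $I$, and its rungs spell the word (\ref{codeword}). The induced cycles of this graph lie between consecutive rungs. So their lengths form the set
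\[
\mathcal L(w)=\{4i+2w_i+4: 1\le i\le k\},
\]
and each of these lengths is attained by at least $k$ disjoint induced cycles of $G$.

Let $w'$ be another listed word. If $k>C$, then for each length in $\mathcal L(w)$ one of these cycles survives the deletion associated with $w'$. Hence $\mathcal L(w)\subseteq\mathcal L(w')$. If $w'$ is longer than $C$ as well, the two sets are equal, and so $w=w'$. This proves the claim.

Words of length at most $C$ are decided by a finite table. Thus we either decide $G$, and output a fixed member or nonmember of $L$, or we output the unique long word on the list. This completes the proof of Theorem~\ref{matchings}. \qed

\end{document}
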